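\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\sy}[1]{\mathcal{S}_2 #1}
\newcommand{\du}{{\scriptscriptstyle\vee}}
\newcommand{\ol}{\overline}
\newcommand{\df}{\,\mathrm{d}f}
\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
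\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gram}{Gram}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

\title{Fiber bodies of Gram spectrahedra via degenerate fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vill determined the faces and normal cones of the fiber bodies of Gram spectrahedra of binary sextics and of ternary quartics. We give short, self-contained proofs of both theorems. They use neither computer algebra nor earlier results on the facial structure of the fibers. The main observation is that two linear functionals with a common minimizer on the fiber body have one on every fiber, including those that collapse to line segments. The proofs also show that the fiber body for ternary quartics has non-exposed extreme points, and that the fiber body for binary forms has a vertex in every degree.
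\end{abstract}

\maketitle

\section{Introduction}

In \cite{Vill23} Vill describes the convex body obtained by integrating the Gram spectrahedra of all sums of squares of a fixed degree and of norm at most 1. Its points are the integrals
\[
\int \gamma(f)\df,
\]
where $\gamma$ measurably selects a positive semidefinite (psd) Gram matrix of each such form $f$. This is a fiber body in the sense of \cite{Est08,MM21}, a notion that extends the fiber polytopes of \cite{bs1992}. Gram spectrahedra go back to \cite{clr1995}; see \cite{cpsv2017} for a survey.

There are two main theorems in \cite{Vill23}. For binary sextics the fiber body is strictly convex, and it is smooth except at one explicit vertex (Theorem~\ref{thm:sextics}). For ternary quartics it is smooth, and it has a 2-dimensional family of 3-dimensional faces (Theorem~\ref{thm:quartics}). The proofs in \cite{Vill23} are the only ones we are aware of. They work with generic fibers and build on the description of their faces in \cite{Scheiderer18,Vill21}. The normal cones are the hardest part. They are found with \texttt{Mathematica} for sextics. For quartics they require a case distinction by signature, dimension counts in \texttt{Sage}, and results on simultaneous diagonalization.

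In this paper we read off the normal cones from degenerate fibers instead. Such fibers contribute nothing to the integral. By convexity, however, two functionals $w,w'$ in one normal cone of the fiber body have a common minimizer on \emph{every} fiber (Proposition~\ref{prop:every_fiber}). A fiber that is a segment in direction $R$ therefore forces $w(R)w'(R)\ge 0$. For ternary quartics, $w$ and $w'$ correspond to symmetric $3\times 3$ matrices $A$ and $A'$, and quartics with two real zeros $p,p'$ give
\[
(p^TAp')(p^TA'p')\ge 0\qquad (p,p'\in\R^3).
\]
Hence $A$ and $A'$ are proportional, whatever their signatures. For binary sextics the same method excludes all non-smooth points but one, and the vertex comes from the maximum modulus principle. In both cases the faces are found by listing the singular elements of the kernel of the Gram map.

As a byproduct we answer two questions from \cite{Vill23}. The vertex exists for binary forms of every degree (Corollary~\ref{cor:vertex}), and a fiber body of spectrahedra can have non-exposed faces (Corollary~\ref{cor:exposed}).

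The paper is organized as follows. Section~\ref{sec:fb} contains the setup and the two general tools. Section~\ref{sec:sextics} treats binary sextics and Section~\ref{sec:quartics} ternary quartics; they are independent of each other. Section~\ref{sec:questions} records what is left open.

\section{Fiber bodies of Gram spectrahedra}
\label{sec:fb}

We use the language of tensors from \cite{Scheiderer18}. Let $E=\R[x_1,\dots,x_n]_d$, and let $\sy E$ be the span of the symmetric tensors $q\cdot q'=\frac12(q\otimes q'+q'\otimes q)$ with $q,q'\in E$. We view $\theta\in\sy E$ as a quadratic form on the dual space $E^\du$, via $(q\cdot q')(L)=L(q)L(q')$. Its radical is denoted by $\ker\theta\subset E^\du$, and the annihilator of $\ker\theta$ is the image $\im\theta\subset E$. The psd tensors are those of the form $\sum_j q_j\cdot q_j$, and the image of such a tensor is spanned by the $q_j$. We need three elementary facts about psd tensors $\theta,\theta'$ and arbitrary $R\in\sy E$.
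\begin{enumerate}
\item[(P1)] $\im(\theta-\theta')\subset\im(\theta+\theta')$.
\item[(P2)] If $\im R\subset\im\theta$, equivalently $\ker\theta\subset\ker R$, then $\theta\pm\epsilon R$ are psd for small $\epsilon>0$.
\item[(P3)] If $\ker\theta=\R L$ and $R(L)>0$, then $\theta+\epsilon R$ is psd for small $\epsilon>0$.
\end{enumerate}

Let $\mu\colon\sy E\to\R[x_1,\dots,x_n]_{2d}$, $q\cdot q'\mapsto qq'$, be the Gram map, let $W=\ker\mu$, and let $\Sigma$ be the cone of sums of squares of degree $2d$. The \emph{Gram spectrahedron} $\gram(f)$ of $f\in\Sigma$ consists of the psd tensors in $\mu^{-1}(f)$. Fix any norm on forms of degree $2d$, and let $K$ be the set of psd tensors $\theta$ with $\|\mu(\theta)\|\le 1$. It is compact because $0$ is the only psd tensor in $W$.

\begin{dfn}
A \emph{section} is a measurable map $\gamma$ on $\mu(K)$ with $\gamma(f)\in\gram(f)$ for all $f$. The \emph{fiber body} is the compact convex set
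\[
B=\Sigma_\mu K=\left\{\int_{\mu(K)}\gamma(f)\df\colon \gamma\text{ a section}\right\}.
\]
\end{dfn}

The set $B$ lies in a translate of $W$, and its boundary is taken inside this translate. In \cite{MM21,Vill23} it is moved into $W$, which affects neither faces nor normal cones. Since $\gram(cf)=c\gram(f)$ for $c>0$, it will not matter whether ``almost all $f$'' refers to $\mu(K)$ or to $\Sigma$.

Let $C$ be a compact convex set in a translate of $W$, and let $w\in W^\du$. Extend $w$ linearly to $\sy E$ and write $C^w$ for the set of its minimizers on $C$. This face does not depend on the extension. For a sequence $\uu=(w_1,\dots,w_k)$, possibly empty, put $C^\uu=(\cdots(C^{w_1})\cdots)^{w_k}$. The \emph{normal cone} of a face or a point $F$ of $C$ is the closed convex cone of all $w\in W^\du$ such that $C^w$ contains $F$.

Our first tool is known \cite[Lemmas 2.9 and 2.10]{MM21}. We include the argument.

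\begin{lem}
\label{lem:faces}
Let $\uu$ be a finite sequence in $W^\du$.
\begin{enumerate}[(i)]
\item A section $\gamma$ has its integral in $B^\uu$ if and only if $\gamma(f)\in\gram(f)^\uu$ for almost all $f$.
\item A functional $u\in W^\du$ is constant on $B^\uu$ if and only if it is constant on $\gram(f)^\uu$ for almost all $f$.
\end{enumerate}
In particular, $B^\uu$ is a point if and only if almost all $\gram(f)^\uu$ are points, and $\dim B=\dim W$.
\end{lem}
\begin{proof}
Appending a basis of $W^\du$ to $\uu$ singles out a point $\gamma_\uu(f)\in\gram(f)^\uu$. The map $\gamma_\uu$ is semi-algebraic on $\Sigma$, so it gives a section. We prove (i) by induction on the length of $\uu$, the empty sequence being trivial. Suppose that (i) holds for $\uu$. If $\int\gamma\in B^\uu$, then $u(\gamma)\ge u(\gamma_{\uu,u})$ almost everywhere. Hence $\int\gamma$ minimizes $u$ on $B^\uu$ exactly when equality holds almost everywhere. This is (i) for $(\uu,u)$.

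By (i), the length of the interval $u(B^\uu)$ is the integral of $u(\gamma_{\uu,-u}(f)-\gamma_{\uu,u}(f))$, which is the length of $u(\gram(f)^\uu)$. This gives (ii). For the statement about points let $u$ run through a basis. Finally, the forms with a positive definite Gram tensor make up a non-empty open set, and their Gram spectrahedra have dimension $\dim W$. So no $u\neq0$ is constant on $B$.
\end{proof}

The normal fan of a fiber polytope refines the normal fans of all fibers \cite{bs1992}. For spectrahedra, \cite[Theorem 3.10]{Vill23} describes the normal cones in terms of almost all fibers. Our second tool removes the exceptional set. It uses only the standard continuity of closed convex functions along segments, see \cite[Corollary 7.5.1]{Roc70}, which we verify directly.

\begin{prop}
\label{prop:every_fiber}
Let $w,w'$ lie in the normal cone of a point of $B$. Then $w$ and $w'$ have a common minimizer on $\gram(f)$ for every $f\in\Sigma$. In particular, if some $\gram(f)$ is a segment of positive length in direction $R\in W$, then $w(R)w'(R)\ge0$.
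\end{prop}
\begin{proof}
Fix extensions of $w$ and $w'$. For a functional $u$ on $\sy E$ let $h_u(f)$ be its minimum on $\gram(f)$. We have to show that
\begin{equation}
\label{eq:additive}
h_{w+w'}(f)=h_w(f)+h_{w'}(f)
\end{equation}
for all $f\in\Sigma$. By Lemma~\ref{lem:faces}(i) this holds for almost all $f$. Each $h_u$ is positively homogeneous and subadditive on $\Sigma$, hence convex, hence continuous on $\interior\Sigma$. So \eqref{eq:additive} holds on $\interior\Sigma$.

Now let $f\in\Sigma$ and $e\in\interior\Sigma$. Then $f+\epsilon e\in\interior\Sigma$ for $\epsilon>0$, and it suffices to see that $h_u(f+\epsilon e)\to h_u(f)$ as $\epsilon\to0$. The upper estimate is $h_u(f+\epsilon e)\le h_u(f)+\epsilon h_u(e)$. For the lower one, note that the minimizers of $u$ on $\gram(f+\epsilon e)$ stay in a multiple of the compact set $K$, and that their limit points belong to $\gram(f)$.

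If $w(R)w'(R)<0$, then $w$ and $w'$ are minimized only at opposite ends of a segment in direction $R$. This gives the last claim.
\end{proof}

\section{Binary sextics}
\label{sec:sextics}

Let $n=2$. We identify a form $q(x,y)$ with the polynomial $q(x,1)$. For a complex form $g=q_1+iq_2$ with $q_1,q_2\in E$, write $\ol g=q_1-iq_2$ and $\theta(g)=q_1\cdot q_1+q_2\cdot q_2\in\gram(g\ol g)$. A positive definite form $f$ factors as $f=g\ol g$ with all zeros of $g$ in the open upper half-plane. This $g$ is unique up to a scalar of modulus 1, so the rank 2 tensor $\theta_f:=\theta(g)$ depends only on $f$. Almost all $f\in\Sigma$ are positive definite, since the others have a multiple zero.

Unless stated otherwise, $d=3$. Then $W$ has dimension $10-7=3$ and the basis
\[
R_1=x^3\cdot xy^2-x^2y\cdot x^2y,\quad R_2=x^3\cdot y^3-x^2y\cdot xy^2,\quad R_3=x^2y\cdot y^3-xy^2\cdot xy^2 .
\]

\begin{thm}[{\cite[Theorems 5.2 and 5.6]{Vill23}}]
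\label{thm:sextics}
The fiber body $B$ is 3-dimensional and all its boundary points are extreme. The normal cone of the point $\Theta=\int_{\mu(K)}\theta_f\df$ is the 3-dimensional cone
\[
S=\{w\in W^\du\colon \lambda_2^2\le 4\lambda_1\lambda_3,\ \lambda_1\ge0,\ \lambda_3\ge 0\},\qquad \lambda_i=w(R_i).
\]
Every section with integral $\Theta$ agrees with $f\mapsto\theta_f$ almost everywhere. At all other boundary points the normal cone is 1-dimensional.
\end{thm}

\begin{rem}
Our $R_i$ are half the matrices used in \cite{Vill23}. The coordinates $\lambda_i$ have to be read as the values $w(R_i)$. If $w$ is instead represented by $\sum c_iR_i$ through the trace form, the first inequality becomes $c_2^2\le 9c_1c_3$.
\end{rem}

For a linear form $l=sx+ty\neq0$ put
\[
R_l=lx^2\cdot ly^2-lxy\cdot lxy=s^2R_1+stR_2+t^2R_3 ,\qquad\text{so that}\quad \im R_l=l\,\R[x,y]_2 .
\]
In the monomial basis we have
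\[
\det\big(2(aR_1+bR_2+cR_3)\big)=\det\begin{pmatrix}0&0&a&b\\0&-2a&-b&c\\a&-b&-2c&0\\b&c&0&0\end{pmatrix}=(b^2-ac)^2 .
\]
Hence the non-zero singular tensors in $W$ are exactly the $\pm R_l$. This gives a quick proof of the following facts, which are known from \cite[Section 6]{Scheiderer18}.

\begin{lem}
\label{lem:sextic_fibers}
If $f$ is positive definite and $w\neq0$, then $\gram(f)^w$ is a point. For each $l\neq0$ there is a Gram spectrahedron which is a segment of positive length in direction $R_l$.
\end{lem}
\begin{proof}
Let $\theta\neq\theta'$ lie in $\gram(f)^w$. Their midpoint is singular, since it minimizes $w\ne0$. By (P1) we get $\theta-\theta'=\pm R_l$ and $\im(\theta+\theta')=l\,\R[x,y]_2$ for some $l$. Then $l$ divides $f$, so $f$ is not positive definite.

Given $l$, take a psd tensor $\theta$ with image $l\,\R[x,y]_2$ and let $f=\mu(\theta)$. Every square in a representation of $f$ vanishes at the zero of $l$. So the difference of two points of $\gram(f)$ has its image in $l\,\R[x,y]_2$ and is a multiple of $R_l$. By (P2), $\gram(f)$ contains $\theta\pm\epsilon R_l$.
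\end{proof}

We identify $w\in W^\du$ with the binary quadratic form
\[
Q_w(s,t)=w(R_{sx+ty})=\lambda_1s^2+\lambda_2st+\lambda_3t^2 .
\]
Thus $w\in S$ if and only if $Q_w$ is psd. For $\zeta\in\C\smallsetminus\R$ let $v_\zeta=v_{\ol\zeta}$ be the linear functional on $\sy E$ with $v_\zeta(q\cdot q)=|q(\zeta)|^2$. Then
\[
Q_{v_\zeta}(s,t)=|s\zeta+t|^2\big(\re(\zeta^2)-|\zeta|^2\big)=-2(\imag\zeta)^2\,|s\zeta+t|^2 .
\]
Up to positive scalars these are all the negative definite binary quadratic forms. In other words, the positive multiples of the functionals $-v_\zeta$ fill the interior of $S$. By the parallelogram law,
\begin{equation}
\label{eq:rank2}
2v_\zeta(\theta(g))=|g(\zeta)|^2+|\ol g(\zeta)|^2=|g(\zeta)|^2+|g(\ol\zeta)|^2 .
\end{equation}

The next statement is a variant for real sums of squares of the classical extremal property of outer (minimum phase) factors. See \cite{McC04,Outer26} for results of this kind. The use of the maximum principle is standard there, and we claim no novelty for the inequality.

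\begin{prop}
\label{prop:outer}
Let $f$ be a positive definite binary form of any degree $2d$, and let $\zeta\in\C\smallsetminus\R$. Then $\theta_f$ maximizes $v_\zeta$ on $\gram(f)$.
\end{prop}
\begin{proof}
We may assume $\imag\zeta<0$. Write $f=g\ol g$ with the zeros of $g$ in the upper half-plane, and let $\theta=\sum_{j=1}^r q_j\cdot q_j\in\gram(f)$, where $r\ge2$ and zero summands are allowed. The real and imaginary parts of $(q_1(\zeta),\dots,q_r(\zeta))$ lie in a plane in $\R^r$. After an orthogonal transformation of the $q_j$, which does not change $\theta$, we thus have $q_j(\zeta)=0$ for $j\ge3$. Put $k=q_1+iq_2$ and
\[
a=|k(\zeta)|^2,\qquad b=|\ol k(\zeta)|^2,\qquad c=|g(\zeta)|^2>0 .
\]
The functions $k/g$ and $\ol k/g$ are holomorphic on the closed lower half-plane, including $\infty$. On $\R$ they have modulus at most 1, as $q_1^2+q_2^2\le f=|g|^2$ there. The maximum principle gives $a,b\le c$, so $(c-a)(c-b)\ge0$. Moreover $k(\zeta)\ol k(\zeta)=f(\zeta)=g(\zeta)\ol g(\zeta)$. Therefore
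\[
2v_\zeta(\theta)=a+b\le c+\frac{ab}{c}=|g(\zeta)|^2+|\ol g(\zeta)|^2=2v_\zeta(\theta_f).\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:sextic_nc}
If linearly independent functionals $w,w'$ lie in the normal cone of a point of $B$, then $w,w'\in S$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sextic_fibers} and Proposition~\ref{prop:every_fiber} we have $Q_wQ_{w'}\ge0$ on $\R^2$. If one of the two forms were indefinite, the other would vanish on both lines where the first changes sign, and they would be proportional. So they are semidefinite of the same sign.

Assume the sign is negative. As the two forms are not multiples of the same square, their positive combinations are negative definite. The normal cone then contains $v_\zeta$ and $v_\eta$ for two points $\zeta\neq\eta$ of the upper half-plane. Consider
\[
g=(x-\zeta)(x-\ol\zeta)(x-\ol\eta),\qquad k=(x-\zeta)^2(x-\ol\eta),\qquad f=g\ol g=k\ol k .
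\]
On $\gram(f)$ we have $v_\zeta\ge 0$, with equality at $\sum q_j\cdot q_j$ exactly when all $q_j$ are divisible by $(x-\zeta)(x-\ol\zeta)$. Since the quadratic $(x-\eta)(x-\ol\eta)$ has only one Gram tensor, $\theta(g)$ is the only minimizer of $v_\zeta$. It does not minimize $v_\eta$, because \eqref{eq:rank2} and $g(\eta)\ne0$ give
\[
\frac{v_\eta(\theta(k))}{v_\eta(\theta(g))}=\frac{|\eta-\zeta|^2}{|\eta-\ol\zeta|^2}<1 .
\]
This contradicts Proposition~\ref{prop:every_fiber}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sextics}]
By Lemmas~\ref{lem:faces} and~\ref{lem:sextic_fibers}, $\dim B=3$ and $B^w$ is a point for each $w\ne0$. So all boundary points are extreme. For $w\in\interior S$ and positive definite $f$, Proposition~\ref{prop:outer} and Lemma~\ref{lem:sextic_fibers} give $\gram(f)^w=\{\theta_f\}$. By Lemma~\ref{lem:faces}(i), $B^w=\{\Theta\}$ and the section representing $\Theta$ is unique almost everywhere. Being closed, the normal cone of $\Theta$ contains $S$. By Proposition~\ref{prop:sextic_nc}, every normal cone of dimension at least 2 is contained in $S$. Hence the normal cone of $\Theta$ equals $S$. As $B^w=\{\Theta\}$ for all non-zero $w\in S$, no other point has a normal cone of dimension at least 2.
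\end{proof}

The following answers the question in \cite[Remark 7.2]{Vill23}.

\begin{cor}
\label{cor:vertex}
For binary forms of any degree $2d\ge4$, the point $\int_{\mu(K)}\theta_f\df$ of $B$ has a full-dimensional normal cone.
\end{cor}
\begin{proof}
The map $f\mapsto\theta_f$ is semi-algebraic, hence measurable. By Proposition~\ref{prop:outer} the normal cone contains every $-v_\zeta$. These functionals span $W^\du$: for $R=\sum r_{jk}\,x^j\otimes x^k\in W$, the function $v_\zeta(R)=\sum r_{jk}\zeta^j\ol\zeta{}^k$ vanishes on $\C\smallsetminus\R$ only if $R=0$.
\end{proof}

\section{Ternary quartics}
\label{sec:quartics}

Now let $E=\R[x,y,z]_2$. We identify $L\in E^\du$ with the matrix $(L(x_ix_j))_{i,j}$ in the space $\Sym^3$ of real symmetric $3\times3$ matrices. Evaluation at $p\in\R^3$ becomes $pp^T$, and $\mu(\theta)(p)=\theta(pp^T)$. So $W$ consists of the quadratic forms on $\Sym^3$ that vanish on all matrices of rank 1. It has dimension $21-15=6$ and is therefore spanned by the six entries of the adjugate matrix. We parametrize $W$ and $W^\du$ by $M,A\in\Sym^3$ through
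\[
R_M(L)=\tr(M\adj L),\qquad w_A(R_M)=\tr(AM).
\]
The functional $\theta\mapsto\theta(L)$ then restricts to $w_{\adj L}$ on $W$. This use of the adjugate is taken from \cite[Lemma 6.14]{Vill23}, and our $A$ is the matrix $Q(w)$ of that paper. For $0\neq p\in\R^3$ we have the 3-dimensional spaces
\[
T_p=\{M\in\Sym^3\colon Mp=0\},\qquad W_p=\{R_M\colon M\in T_p\}.
\]

\begin{thm}[{\cite[Theorem 6.5]{Vill23}}]
\label{thm:quartics}
Every boundary point, and hence every non-empty proper face, of the 6-dimensional body $B$ has a 1-dimensional normal cone. The faces $B^{w_A}$ with $A=\pm pp^T$, $[p]\in\P^2(\R)$, form a 2-dimensional family of pairwise disjoint 3-dimensional faces. All boundary points outside the relative interiors of these faces are extreme points.
\end{thm}

As for sextics, we begin with the singular tensors in $W$.

\begin{lem}
\label{lem:kernels}
Let $L,M\in\Sym^3$ and $0\ne p\in\R^3$.
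\begin{enumerate}[(i)]
\item $L\in\ker R_M$ if and only if $M\in\ker R_L$.
\item If $\rk M=3$, then $\ker R_M=0$.
\item If $\rk M=2$ and $M\in T_p$, then $\ker R_M$ is a plane in $T_p$, and this plane determines $M\in T_p$ up to a scalar. The forms in $\im R_M$ have a common zero in $\P^2(\C)$.
\item If $M=\pm pp^T$, then $\ker R_M=\{pv^T+vp^T\colon v\in\R^3\}$ and $\im R_M=\R[l_1,l_2]_2$, where $l_1,l_2$ span the linear forms vanishing at $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta$ be the symmetric trilinear form with $\delta(L,L,L)=\det L$. Differentiating the determinant gives $R_M(L)=3\delta(M,L,L)$. So both conditions in (i) say that $\delta(M,L,\cdot)=0$.

For the rest, choose orthonormal coordinates in which $M=\diag(m_1,m_2,m_3)$. Then
\[
R_M=m_1(y^2\cdot z^2-yz\cdot yz)+m_2(x^2\cdot z^2-xz\cdot xz)+m_3(x^2\cdot y^2-xy\cdot xy),
\]
and $\im R_M$ is spanned by
\[
m_1yz,\quad m_2xz,\quad m_3xy,\quad m_2x^2+m_1y^2,\quad m_3x^2+m_1z^2,\quad m_3y^2+m_2z^2 .
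\]
These forms are independent if $m_1m_2m_3\neq0$, and they span $\R[x,y]_2$ if only $m_3$ is non-zero. This gives (ii) and (iv). If only $m_3$ is zero, the image has the basis $xz,\,yz,\,z^2,\,m_2x^2+m_1y^2$, which has a common complex zero on the line $z=0$. The kernel is then the plane $m_2L_{11}+m_1L_{22}=0$ in $T_p\cong\Sym^2$. This is the orthogonal complement of $M$ for the non-degenerate quadratic form $\det$ on $\Sym^2$, which proves (iii).
\end{proof}

This already suffices to find all normal cones.

\begin{prop}
\label{prop:smooth}
If $w_A\neq0$ and $w_{A'}$ lie in the normal cone of a point of $B$, then $A'$ is a multiple of $A$.
\end{prop}
\begin{proof}
Let $p,p'\in\R^3$ be linearly independent. Take a psd tensor $\theta$ whose kernel is spanned by $pp^T$ and $p'p'^T$, and let $f=\mu(\theta)$. As $f(p)=f(p')=0$, both matrices lie in the kernel of every element of $\gram(f)$. By Lemma~\ref{lem:kernels}(i) and (iv), they lie in $\ker R_M$ exactly when $M$ is a multiple of $N=pp'^T+p'p^T$. Together with (P2) this shows that $\gram(f)$ is a segment of positive length in direction $R_N$. Since $w_A(R_N)=2p'^TAp$, Proposition~\ref{prop:every_fiber} gives
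\[
(p'^TAp)(p'^TA'p)\ge0 .
\]
By continuity this holds for all $p,p'\in\R^3$.

Two linear forms in $p'$ with non-negative product are linearly dependent. So whenever $Ap\neq0$, we have $A'p=c(p)Ap$ for some $c(p)\in\R$. Fix $p_0$ with $Ap_0\neq0$. If $p^TAp_0\ne0$, the symmetry of $A$ and $A'$ gives
\[
c(p)\,p^TAp_0=p^TA'p_0=c(p_0)\,p^TAp_0,
\]
so $c(p)=c(p_0)$. Such $p$ are dense, hence $A'=c(p_0)A$.
\end{proof}

We turn to the faces. Let $Z$ be the set of quartics that have a singular point in $\P^2(\C)$ or can be written as $g(l_1,l_2)+q^2$, with linear forms $l_1,l_2$, a binary quartic $g$ and $q\in E$. The first kind lie on the discriminant hypersurface. The second kind form a semi-algebraic set of dimension at most $2+5+6<15$, where we count parameters for the span of $l_1,l_2$, for $g$ and for $q$. So $Z$ has measure zero. The next lemma replaces the classification of faces in \cite{Vill21}.

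\begin{lem}
\label{lem:edges}
Let $f\in\Sigma\smallsetminus Z$ and $A\neq0$, and let $\theta\neq\theta'$ lie in $\gram(f)^{w_A}$. Then $A=\pm pp^T$ for some $p\neq0$, the kernel of $\theta+\theta'$ is spanned by a matrix $L\in T_p$ of rank 2, and $\theta-\theta'\in W_p$.
\end{lem}
\begin{proof}
Write $\theta-\theta'=R_M$, let $\theta_0=\frac12(\theta+\theta')$, and let $U=\im\theta_0$. As $\theta_0$ minimizes $w_A\ne0$, we have $\dim U\le5$. By (P1), $U$ contains $\im R_M$, so $\rk M\le2$.

Assume $\dim U\le4$. If $\rk M=2$, then $U=\im R_M$ has a common zero, at which $f$ is singular. If $\rk M=1$, then $\R[l_1,l_2]_2$ has codimension at most 1 in $U$, and completing the square gives $f=g(l_1,l_2)+q^2$. Both contradict $f\notin Z$.

Hence $\ker\theta_0$ is spanned by one matrix $L\ne0$. From $L\in\ker R_M$ we get $0\neq M\in\ker R_L$, so $\rk L\le2$. Rank 1 would again give $U$ a common zero. Thus $\rk L=2$ and $\adj L=\pm pp^T$ with $L\in T_p$, and $M\in T_p$ by Lemma~\ref{lem:kernels}(iii). Finally, (P3) and the minimality of $\theta_0$ show that $w_A\ge0$ on the open half-space $\{R\in W\colon w_{\adj L}(R)>0\}$. So $A$ is a positive multiple of $\adj L$, and it remains to rescale $p$.
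\end{proof}

\begin{lem}
\label{lem:rank_one}
Let $A=\pm pp^T\neq0$.
\begin{enumerate}[(i)]
\item For a non-empty open set of quartics $f$, the face $\gram(f)^{w_A}$ has positive dimension.
\item If $u\in W^\du$ is non-zero on $W_p$, then $\gram(f)^{w_A,u}$ is a point for almost all $f$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume $A=\diag(0,0,\sigma)$ with $\sigma=\pm1$. Let $a,b\in\R[x,y]_2$ be close to $a_0=x^2-\sigma y^2$ and $b_0=xy$, and let $G$ be a symmetric $5\times5$ matrix close to the identity $I$. Put
\[
(X_1,\dots,X_5)=(a,b,xz,yz,z^2),\qquad \theta=\sum_{i,j}G_{ij}\,X_i\cdot X_j,\qquad f=\mu(\theta).
\]
Then $\theta$ is psd, and its kernel is spanned by a matrix $L\in T_p$ close to $\diag(1,\sigma,0)$. So $A$ is a positive multiple of $\adj L$, and any element of $\gram(f)$ that vanishes at $L$ minimizes $w_A$. By (P2) and Lemma~\ref{lem:kernels}, this applies to $\theta+R_M$ for all small $M$ in the plane $\ker R_L$.

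It remains to see that $(a,b,G)\mapsto f$ is a submersion at $(a_0,b_0,I)$. The ideal $(a_0,b_0)$ of $\R[x,y]$ contains all cubic monomials. Hence the derivatives in $a,b$ span $\R[x,y]_4$, and the span of the derivatives in $G$ contains $z\,\R[x,y]_3$ and $z^2\,\R[x,y,z]_2$. These three spaces add up to all quartics.

(ii) Let $f\notin Z$ and let $\theta\neq\theta'$ lie in the face $\gram(f)^{w_A,u}$. Let $\theta_0$ be their midpoint, with kernel spanned by $L\in T_p$ as in Lemma~\ref{lem:edges}. For $M\in\ker R_L$ the tensors $\theta_0\pm\epsilon R_M$ lie in $\gram(f)$ by (P2), and hence in this face. Thus $u(R_M)=0$, and comparing dimensions gives
\[
\ker R_L=\{M\in T_p\colon u(R_M)=0\}.
\]
By Lemma~\ref{lem:kernels}(iii) the line $\R L$, and with it $U=\im\theta_0$, does not depend on $f$. So all such $f$ lie in the fixed subspace $\mu(\sy U)$. This subspace is proper, because $\sy U$ has dimension 15 and contains $0\neq\theta-\theta'\in\ker\mu$.
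\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartics}]
We have $\dim B=6$ by Lemma~\ref{lem:faces}. Proposition~\ref{prop:smooth} gives the statement on normal cones. It also shows that the faces $B^{w_A}$ belonging to different rays $\R_{>0}A$, $A\neq0$, are disjoint. These faces cover the boundary of $B$.

If $\rk A\ge2$, then $B^{w_A}$ is a point by Lemmas~\ref{lem:edges} and~\ref{lem:faces}. Let $A=\pm pp^T$ and $F=B^{w_A}$. By the same two lemmas, every functional vanishing on $W_p$ is constant on $F$, so $F$ lies in a translate of $W_p$. By Lemmas~\ref{lem:rank_one} and~\ref{lem:faces}, $F$ is not a point, whereas $F^u$ is a point for every $u$ that is non-zero on $W_p$. No such $u$ can therefore be constant on $F$, which means $\dim F=3$. Every point of the relative boundary of $F$ lies in one of these $F^u$ and is thus an extreme point.
\end{proof}

The following settles the questions in \cite[Remarks 3.8 and 6.25]{Vill23}.

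\begin{cor}
\label{cor:exposed}
The points on the relative boundary of a 3-dimensional face of $B$ are extreme points of $B$ that are not exposed.
\end{cor}
\begin{proof}
The normal cone of such a point is a single ray, and this ray exposes the whole 3-dimensional face.
\end{proof}

\section{Questions}
\label{sec:questions}

\begin{rem}
For binary forms of degree at least 8, Corollary~\ref{cor:vertex} gives one vertex of the fiber body. Is it the only one, and what is its normal cone? Proposition~\ref{prop:every_fiber} yields necessary conditions from forms with multiple zeros.
\end{rem}

\begin{rem}
Our arguments never evaluate an integral. They leave open the question from \cite[Remark 7.1]{Vill23} whether the two fiber bodies are semi-algebraic.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bs1992}
L.~J. Billera and B.~Sturmfels, \emph{Fiber polytopes}, Ann. of Math. (2) 135 (1992), 527--549.

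\bibitem{clr1995}
M.-D. Choi, T.~Y. Lam and B.~Reznick, \emph{Sums of squares of real polynomials}, Proc. Sympos. Pure Math. 58.2 (1995), 103--126.

\bibitem{cpsv2017}
L.~Chua, D.~Plaumann, R.~Sinn and C.~Vinzant, \emph{Gram spectrahedra}, arXiv:1608.00234.

\bibitem{Est08}
A.~Esterov, \emph{On the existence of mixed fiber bodies}, Mosc. Math. J. 8 (2008), 433--442.

\bibitem{MM21}
L.~Mathis and C.~Meroni, \emph{Fiber convex bodies}, Discrete Comput. Geom. 70 (2023), 1451--1475; arXiv:2105.12406.

\bibitem{McC04}
S.~McCullough, \emph{Extremal properties of outer polynomial factors}, Proc. Amer. Math. Soc. 132 (2004), 815--825.

\bibitem{Outer26}
\emph{Extremal properties of outer polynomial factors}, preprint (2026), arXiv:2612.34755.

\bibitem{Roc70}
R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Scheiderer18}
C.~Scheiderer, \emph{Extreme points of Gram spectrahedra of binary forms}, arXiv:1802.05513.

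\bibitem{Vill21}
J.~Vill, \emph{Gram spectrahedra of ternary quartics}, arXiv:2112.10533.

\bibitem{Vill23}
J.~Vill, \emph{Integrating spectrahedra}, arXiv:2303.05815.

\end{thebibliography}

\end{document}
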